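\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The order of the almost Mathieu correlator]{The order of the eigenfunction correlator for the almost Mathieu operator}
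\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Almost Mathieu operator, dynamical localization, Sudler products}
\subjclass[2020]{Primary 81Q10; Secondary 11J70, 39A13, 47B36}

\begin{abstract}
For the almost Mathieu operator with coupling $\lambda>1$ and Diophantine frequency, we show that the averaged eigenfunction correlator at distance $k$ is $\lambda^{-k}$ times an explicit sum of sine products. This holds up to a bounded factor outside a set of distances of arbitrarily small density, and up to a power of $k$ at every distance. A version of the formula holds for all frequencies with $\lambda>\E^{2\beta(\alpha)}$.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical localization of an ergodic family of operators $H$ on $\ell^2(\Z)$ with pure point spectrum is measured by the averaged eigenfunction correlator
\be\label{Q}
 Q(k)=\EE\sum_{\varphi}|\varphi(0)|\,|\varphi(k)|,
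\ee
where $\varphi$ runs through an orthonormal basis of eigenfunctions. It dominates the time evolution,
\[
 \EE\sup_{t\in\R}|\langle\delta_k,\E^{-\I tH}\delta_l\rangle|\le Q(|k-l|),
\]
and also the two-point function of the corresponding Fermi gas \cite{ag}. One first asks whether $Q$ decays exponentially, and then at what rate. Knowing the rate still leaves a factor $\E^{o(k)}$ undetermined. This paper identifies that factor for the almost Mathieu operator
\be\label{am}
 H_\theta u(n)=u(n+1)+u(n-1)+2\lambda\cos(2\pi(\theta+n\alpha))u(n).
\ee
Here $\lambda>1$, the frequency $\alpha=[0;a_1,a_2,\dots]$ is irrational with convergents $p_n/q_n$, and $\EE$ is integration over $\theta\in[0,1]$.

With $\|x\|=\dist(x,\Z)$, put
\[
 D(N)=\max_{1\le j\le N}\frac1{\|j\alpha\|},\qquad
 \beta=\beta(\alpha)=\limsup_{N\to\infty}\frac{\ln D(N)}{N}.
\]
We call $\alpha$ Diophantine if $D(N)$ grows at most polynomially. The earlier results closest to ours are the following.
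\begin{enumerate}
\item For almost every $\theta$, the operator $H_\theta$ has a basis of exponentially decaying eigenfunctions. This is due to Jitomirskaya \cite{j99} for Diophantine $\alpha$, and to Avila, You and Zhou \cite{ayz} and Jitomirskaya and Liu \cite{jl} for all $\lambda>\E^{\beta}$. In \cite{jl} the eigenfunctions at a nonresonant phase are found up to $\E^{o(k)}$. For resonant phases see the recent preprints \cite{cat,cum}.
\item For Diophantine $\alpha$, Germinet and Jitomirskaya \cite{gj} bounded the polynomial moments of the position operator in expectation.
\item Jitomirskaya and Kr\"uger \cite{jk} proved that $Q$ decays exponentially when $\beta$ is sufficiently small in terms of $\lambda$.
\item Jitomirskaya, Kr\"uger and Liu \cite{jkl} proved $Q(k)=\lambda^{-k}\E^{o(k)}$ for Diophantine $\alpha$. Ge, You and Zhou \cite{gyz} obtained decay at this rate by reducibility methods.
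\end{enumerate}

The missing factor turns out to be arithmetic. Consider the Sudler products $P_s=\prod_{j=1}^s2|\sin\pi j\alpha|$, with $P_0=1$, and define
\be\label{T}
 T_k=\sum_{s,t=0}^k\frac{1+|s-t|}{P_s\,P_{k-s}\,P_t\,P_{k-t}}.
\ee
This number does not depend on $\lambda$.

\begin{theorem}\label{thm:main}
Let $\lambda>1$ and let $\alpha$ be Diophantine. For every $\sigma>0$ there is $C_\sigma$ such that
\be\label{main}
 C_\sigma^{-1}\,T_k\,\lambda^{-k}\le Q(k)\le C_\sigma\,T_k\,\lambda^{-k}
\ee
for all $k\ge1$ outside a set of upper density at most $\sigma$. Moreover, there is $C$ such that for every $k\ge2$
\be\label{poly}
 k^{-C}\,T_k\,\lambda^{-k}\le Q(k)\le k^{C}\,T_k\,\lambda^{-k}.
\ee
\end{theorem}

The second estimate is a case of one that allows Liouville frequencies.

\begin{theorem}\label{thm:liou}
Let $\beta(\alpha)<b<\frac12\ln\lambda$. There are $p=p(\lambda,b)$ and $C=C(\lambda,b,\alpha)$ such that for every $k\ge1$
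\be\label{liou}
 C^{-1}D(pk)^{-p}\le\frac{Q(k)}{T_k\,\lambda^{-k}}\le C\,D(pk)^{p}.
\ee
\end{theorem}

Since $1\le T_k\le\E^{(2\beta+o(1))k}$, this contains the theorems of \cite{jk} and \cite{jkl}. We can also say what happens at the endpoint rate $\ln\lambda$.

\begin{corollary}\label{cor:main}
Let $\lambda>1$ and let $\alpha$ be Diophantine.
\begin{enumerate}
\item The sequence $\lambda^kQ(k)$ is unbounded.
\item With $v=-4\int_0^{1/6}\ln(2\sin\pi x)\,dx=0.646\ldots$,
\[
 \max_{0\le k<q_n}\ln\big(\lambda^kQ(k)\big)=v\,(a_1+\dots+a_n)+O(\ln q_n).
\]
\item A bound $Q(k)\le k^C\lambda^{-k}$, $k\ge 2$, holds if and only if $a_1+\dots+a_n=O(n)$. In particular it holds for the golden mean and fails for almost every $\alpha$.
\end{enumerate}
\end{corollary}

The exceptional set in \eqref{main} cannot be dropped in general, and \eqref{liou} is false for $\E^\beta<\lambda<\E^{2\beta}$; see Remark~\ref{rem:sharp}. We do not determine $Q(k)$ up to a constant at the exceptional distances. When $\beta>0$, the error in \eqref{liou} is exponentially large at distances comparable to an exponentially resonant $q_n$. Our lower bounds concern $Q$, while the upper bounds apply to the time evolution as well.

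Sine products describe the eigenfunctions in the limit $\lambda\to\infty$. Ketoja and Satija \cite{ks} observed numerically, for the golden mean, that this limit governs their fluctuations for all $\lambda>1$. The difficulty with $Q$ is that the average is carried by phases close to a resonance, so the comparison has to be uniform through the resonances.

\bigskip

The proof has four parts. In Section~\ref{sec:red} we reduce two-sided bounds on $Q$ to bounds for a single eigenfunction, for general covariant families. Section~\ref{sec:sine} contains the arithmetic. In Section~\ref{sec:nf}, which is the main step, we conjugate the Aubry dual cocycle to an explicitly solvable one and bound the conjugacy uniformly in the phase. In Section~\ref{sec:ov} we deduce the results. The only localization theorem we use is the qualitative statement (1) in the list of earlier results.

\section{Reduction to centered eigenfunctions}\label{sec:red}

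In this section $\{H_x\}$ is a measurable family of bounded self-adjoint operators on $\ell^2(\Z)$ over a probability space. We assume that an invertible measure preserving map of that space implements the shift of $\Z$, and that the spectrum is almost surely simple and pure point. The eigenfunctions can then be enumerated measurably \cite[Section 2]{gjls}. For a unit vector $u$ put
\[
 R_u(k)=\sum_{n\in\Z}|u(n)u(n+k)|\le1 .
\]

\begin{definition}
A unit vector $u$ is centered at $n$ if $|u(m)|\le3(1+|m-n|)|u(n)|$ for all $m\in\Z$.
\end{definition}

As in \cite{jk}, we group eigenfunctions by their centers and use orthogonality. Allowing several centers gives bounds in both directions.

\begin{theorem}\label{thm:red}
Fix $k$. Let $f_\pm\ge0$ be measurable. Suppose that, almost surely, $f_-(x)\le R_\varphi(k)\le f_+(x)$ for every eigenfunction $\varphi$ of $H_x$ centered at $0$. Then
\[
 \tfrac12\,\EE f_-\le Q(k)\le2\,\EE f_+ .
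\]
\end{theorem}

\begin{proof}
Let $\chi_\varphi(n)=|\varphi(n)|^2$ if $\varphi$ is centered at $n$, and $\chi_\varphi(n)=0$ otherwise. Then
\[
 0\le|\varphi(n)|^2-\chi_\varphi(n)\le\sum_m\frac{|\varphi(m)|^2}{9(1+|m-n|)^2}.
\]
Summing over $n$, or over $\varphi$, shows that both $\sum_n\chi_\varphi(n)$ and $\sum_\varphi\chi_\varphi(0)$ lie in $[\frac12,1]$. Shifting the $n$th term by $n$ gives
\be\label{transport}
 \EE\sum_\varphi|\varphi(0)\varphi(k)|\sum_n\chi_\varphi(n)=\EE\sum_\varphi\chi_\varphi(0)R_\varphi(k).
\ee
The left side lies between $Q(k)/2$ and $Q(k)$. The right side lies between $\EE f_-/2$ and $\EE f_+$.
\end{proof}

\section{Sine products}\label{sec:sine}

Write $e(x)=\E^{2\pi\I x}$, $\omega=e(\alpha)$ and $[x]=2|\sin\pi x|$, so that $4\|x\|\le[x]\le2\pi\|x\|$. Put
\[
 g_k(s)=\frac1{P_sP_{k-s}}\quad(0\le s\le k),\qquad S_k=\sum_sg_k(s),
\]
with $g_k(s)=0$ for other $s$. Thus $S_k^2\le T_k\le(1+k)S_k^2$. We begin with some classical facts.

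\begin{lemma}\label{lem:basic}
Let $b>\beta(\alpha)$. There are $c,C>0$ such that for all $k,j\ge0$, all $x\in\R$ and all finite nonempty intervals $I\subset\Z$,
\begin{gather}
 \prod_{l=0}^k[x+l\alpha]^{-1}\le\sum_{t=0}^k\frac{g_k(t)}{[x+t\alpha]},\label{pf}\\
 1\le S_k\le C\E^{bk},\qquad c\E^{-bk}\le P_k\le C\E^{bk},\label{SP}\\
 \prod_{l\in I}[x+l\alpha]\ge c\,\E^{-b|I|}\min_{l\in I}\|x+l\alpha\|,\label{block}\\
 T_{k+j}\le(1+j)\Big(\frac{P_jS_jP_k}{P_{k+j}}\Big)^2T_k.\label{vand}
\end{gather}
\end{lemma}

\begin{proof}
The residue of $\prod_{l=0}^k(z-\omega^l)^{-1}$ at $\omega^t$ has modulus $g_k(t)$. Partial fractions give \eqref{pf}. After multiplication by $z^k$ the residues add up to $1$, so $S_k\ge1$. Next,
\[
 \sum_{s\ge0}\frac{z^s}{(1-\omega)\cdots(1-\omega^s)}=\exp\sum_{n\ge1}\frac{z^n}{n(1-\omega^n)},
\]
since both formal series solve $f(\omega z)=(1-z)f(z)$ with $f(0)=1$. The right side converges for $|z|<\E^{-\beta}$. This gives the lower bound on $P_k$ and the upper bound on $S_k$, and then \eqref{block} follows from \eqref{pf}. The upper bound on $P_k$ follows from equidistribution, because $\ln[x]$ is upper semicontinuous with mean zero.

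By the $q$-binomial theorem, the coefficient of $z^s$ in $\prod_{l=0}^{k-1}(1+\omega^lz)$ has modulus $P_kg_k(s)$. Splitting a product of length $k+j$ in two gives $P_{k+j}\,g_{k+j}\le P_kP_j\,g_k*g_j$, which implies \eqref{vand}.
\end{proof}

The next lemma is a shifted and localized form of the transfer principle of Aistleitner and Borda \cite{ab}. Like that principle, it rests on a cotangent sum estimate of the kind due to Lubinsky \cite{lu}. Put
\[
 \phi_n=\sum_{i=0}^{n-1}2^{-i/2}\ln(1+a_{n-i}).
\]
Recall that $\sum_{i\le n}\ln(1+a_i)=O(\ln q_n)$ for $n\ge2$, and that $\|j\alpha\|\ge1/(2q_n)$ for $0<|j|<q_n$.

\begin{lemma}\label{lem:dist}
Let $x\notin\Z+\alpha\Z$ and $d=\min_{0\le l<q_n}\|x+l\alpha\|$. Then $q_nd\le1$ and, with an absolute implied constant,
\be\label{dist}
 \prod_{l=0}^{q_n-1}[x+l\alpha]=\big[\min(q_nd,\tfrac12)\big]\exp O\Big(\frac{1+\phi_n}{a_{n+1}}\Big).
\ee
By continuity the same holds for all real $x$.
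\end{lemma}

\begin{proof}
Write $q=q_n$, $a=a_{n+1}$ and $\Delta=\alpha-p_n/q$, so $|\Delta|<1/(aq^2)$. We may assume $q\ge2$. The points $x+l\alpha$ are within $1/(2aq)$ of $q$ equally spaced points. Hence $d\le\frac1{2q}+\frac1{2aq}$. Let $x+l_0\alpha\equiv y$ with $|y|=d$, and let $y'$ be the point of $[-\frac1{2q},\frac1{2q}]$ nearest to $y$.

For nonzero $j\in(-q/2,q/2]$ define $l_j\in[0,q)$ by $(l_j-l_0)p_n\equiv j\pmod q$. Then
\[
 x+l_j\alpha\equiv y'+j/q+\xi_j,\qquad \xi_j=(l_j-l_0)\Delta+y-y',\qquad|\xi_j|\le\frac3{2aq}.
\]
We have
\[
 \ln[x+l_j\alpha]-\ln[y'+j/q]=\pi\xi_j\cot(\pi j/q)+O\big(1/(aj^2)\big).
\]
For $a|j|\ge6$ this is Taylor's formula. Otherwise both sides are $O(1)$, because $\|x+l_j\alpha\|\ge\frac12\|(l_j-l_0)\alpha\|\ge1/(4q)$. Also $\prod_{j\neq0}[y'+j/q]=[qy']/[y']$ and $\ln[y]-\ln[y']=O(1/a)$. Since the cotangents add up to zero, it remains to prove
\be\label{cot}
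 \sum_{j\ne0}\Big(\frac{l_j}q-\frac12\Big)\cot\frac{\pi j}q=O\big(q(1+\phi_n)\big).
\ee

The sequence $l_j/q$ is an orbit of the rotation by $\pm q_{n-1}/q_n=\pm[0;a_n,\dots,a_1]$. Let $1=r_0\le\dots\le r_n=q$ be the denominators of the convergents of this number. By the Denjoy--Koksma inequality, a sum of $h$ consecutive terms $l_j/q-\frac12$ is $O(h/r_i+r_i)$ for every $i$. Use this for $r_i^2\le h<r_{i+1}^2$ and sum by parts, separately over $j>0$ and $j<0$. Consecutive cotangents differ by $O(q/h^2)$, so the sum in \eqref{cot} is
\[
 O\Big(q+q\sum_{i<n}\frac{1+\ln(r_{i+1}/r_i)}{r_i}\Big).
\]
Finally $r_i\ge2^{(i-1)/2}$ and $r_{i+1}/r_i\le1+a_{n-i}$.
\end{proof}

The extreme values of Sudler products are known to involve the number $\pi v$, the hyperbolic volume of the figure-eight knot complement \cite{bd,ab}. We need the following version.

\begin{lemma}\label{lem:max}
For $n\ge2$ we have $\max_{0\le k<q_n}\ln T_k=v(a_1+\dots+a_n)+O(\ln q_n)$.
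\end{lemma}

\begin{proof}
Let $s=\sum_{i<n}c_iq_i$ be the Ostrowski expansion of $s<q_n$, and let $s_i=\sum_{j<i}c_jq_j<q_i$. Split $(0,s]$ into the blocks $(s_i+hq_i,s_i+(h+1)q_i]$ with $0\le h<c_i$. Such a block lies in $[1,q_{i+1})$. With $a=a_{i+1}$, the minimum $d$ of $\|j\alpha\|$ over it satisfies $q_id\ge1/(4a)$ and $q_id=\|h/a\|+O(1/a)$. By Lemma~\ref{lem:dist} the block contributes
\[
 \ln\Big[\frac{h+1}{a+1}\Big]+O\Big(\frac1{h+1}+\frac1{a-h}+\frac{1+\phi_i}a\Big)
\]
to $\ln P_s$. Summing, we get
\[
 \ln P_s=\sum_{i<n}a_{i+1}\int_0^{c_i/a_{i+1}}\ln[x]\,dx+O(\ln q_n).
\]
Each integral is at least $-v/4$, which gives the upper bound. For the lower bound take $c_i=\lfloor a_{i+1}/6\rfloor$. Then $2s<q_n$ and $T_{2s}\ge P_s^{-4}$.
\end{proof}

The last lemma of this section says that for most $k$, a fixed proportion of the sum \eqref{T} comes from pairs $(s,t)$ without arithmetic coincidences.

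\begin{lemma}\label{lem:reg}
Let $\alpha$ be Diophantine and $\eps,\sigma>0$. There is $\eta_0\in(0,1)$ with the following property. Call $n\in\Z$ regular if
\[
 \|(n+j)\alpha\|\ge\eta_0\E^{-\eps|j|}\quad\text{for all }j\ne-n .
\]
Let $N$ be large and $L=\exp((\ln N)^{2/3})$. Then all but at most $\sigma N$ integers $k\in[1,N]$ are regular and satisfy
\be\label{reg}
 T_k\ge L/2,\qquad\sideset{}{^*}\sum_{s,t}|s-t|\,g_k(s)g_k(t)\ge T_k/8 .
\ee
The starred sum is over the pairs with $|s-t|>L$ for which $s$, $t$, $k-s$, $k-t$ and $t-s$ are regular.
\end{lemma}

\begin{proof}
We show that the weight $g_k$ cannot concentrate on a sparse set, by moving that set with many different denominators $q_n$. Constants in this proof depend only on $\alpha$.

Call $q_n$ good if $\phi_n\le10a_{n+1}$. If $q_n$ is not good, then $\ln(1+a_{n+1})<\phi_n/10$, and so $\phi_{n+1}\le0.81\phi_n$. As $\ln2\le\phi_n\le C\ln q_n$ for $n\ge2$, there is a good denominator in $[q_n,q_n^C]$. By the Diophantine condition there is one in every interval $[x,x^C]$, $x\ge2$.

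For $0\le s\le k$ we have
\[
 \frac{g_k(s+q)}{g_k(s)}=\prod_{l=0}^{q-1}\frac{[(k-s-l)\alpha]}{[(s+1+l)\alpha]},\qquad
 \frac{g_k(s-q)}{g_k(s)}=\prod_{l=0}^{q-1}\frac{[(s-l)\alpha]}{[(k-s+1+l)\alpha]}.
\]
For good $q$, Lemma~\ref{lem:dist} and the triangle inequality therefore give
\be\label{shift}
 g_k(s+q)+g_k(s-q)\ge c\,\nu_q(k)g_k(s),\qquad\nu_q(k)=q\min_{0\le l<2q}\|(k-l)\alpha\| .
\ee

Fix a large $J_0$. We define a finite list of pairs $(X,\cQ)$, where $X\subset\Z$ is symmetric and $\cQ$ is a set of good denominators with successive ratios at least $2$. For each $J=J_0^{2^i}\le(\ln N)^2$, $i\ge0$, take
\[
 X_J=\{n:\ \|(n+j)\alpha\|\le\E^{-\sqrt J}\text{ for some }|j|\le J^2\},\qquad
 \cQ_J\subset[5J^2,\exp(J^{1/3})],
\]
with $|\cQ_J|\ge c\ln J$. Take also
\[
 X_*=[-L,L]\cap\Z,\qquad\cQ_*\subset[5L,\exp((\ln N)^{3/4})],\qquad|\cQ_*|\ge c\ln\ln N.
\]
For each pair the sets $X\pm q$, $q\in\cQ$, are pairwise disjoint. For $X_J$ this holds because an overlap would give $\|r\alpha\|\le2\E^{-\sqrt J}$ with $0<|r|\le3\exp(J^{1/3})$. The sum over the list
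\[
 \vartheta=\sum_{\cQ}|\cQ|^{-1/2}\le C(\ln J_0)^{-1/2}+C(\ln\ln N)^{-1/2}
\]
is as small as we wish once $J_0$ and $N$ are large.

An arc $I$ contains $N|I|+O(N^{1-c})$ of the points $k\alpha$, $1\le k\le N$; see \cite[Chapter 2, Section 3]{kn}. So for $q\in\cQ$, at most $5N|\cQ|^{-1/2}$ values of $k$ have $\nu_q(k)<|\cQ|^{-1/2}$. By Markov's inequality, all but $10\vartheta N$ values of $k$ satisfy
\[
 \sum_{q\in\cQ}\nu_q(k)\ge\tfrac12|\cQ|^{1/2}\quad\text{for every $\cQ$ in the list.}
\]
Similarly, at most $(\sum_J6J^2\E^{-\sqrt J}+o(1))N$ values of $k$ lie in $\bigcup_JX_J$. We discard both exceptional sets. Together they have at most $\sigma N$ elements.

If $|n|\le N$ and $n\notin\bigcup_JX_J$, then $\|(n+j)\alpha\|\ge\exp(-\sqrt{\max(J_0,|j|)})$ for $|j|\le(\ln N)^2$. For larger $|j|$ with $j\ne-n$, the Diophantine condition gives $\|(n+j)\alpha\|\ge c\E^{-C\sqrt{|j|}}$. So $n$ is regular, with $\eta_0$ independent of $N$. In particular the remaining $k$ are regular.

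Fix such a $k$. Let $h>0$ satisfy $h(s\pm q)\ge h(s)/2$ for $q\in\cQ$. Multiply \eqref{shift} by $h(s)$ and sum over $q\in\cQ$ and over $s$ in a translate $X'$ of $X$. Disjointness gives
\be\label{anti}
 \sum_{s\in X'}h(s)g_k(s)\le C|\cQ|^{-1/2}\sum_sh(s)g_k(s).
\ee
Use this first with $X'=t+X_*$ and $h=1$. It shows that the pairs with $|s-t|>L$ carry at least half of $\sum g_k(s)g_k(t)=S_k^2$. Hence they carry at least half of $T_k$, and $T_k\ge LS_k^2/2\ge L/2$.

Next use \eqref{anti} with $h(s)=L+|s-t|$ and $X'=X_J$, $k+X_J$, $t+X_J$. This is allowed since $\cQ_J\subset[1,L]$. By symmetry in $s$ and $t$, the pairs for which one of the five integers is not regular contribute to $T_k$ at most $C\vartheta(LS_k^2+T_k)\le T_k/4$. This proves \eqref{reg}.
\end{proof}

\section{A normal form for the dual cocycle}\label{sec:nf}

From now on $\beta(\alpha)<b<\frac12\ln\lambda$. Put
\be\label{par}
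 \ell=\ln\lambda-2b,\qquad\rho=\frac\ell{20},\qquad\Lambda=\frac{24\ln(4\lambda+4)}\ell,\qquad\eps=\frac\rho{8\Lambda^2}<\frac{\ell}{40}.
\ee
Exponents $p$ depend only on $\lambda$ and $b$. Constants $c,C$ may depend on $\alpha$ as well, but never on the phase or the energy. Both may change from line to line. Let
\[
 d_j=\|2\theta+j\alpha\|,\qquad\eta=\eta(\theta)=\inf_{j\in\Z}\E^{\eps|j|}d_j .
\]
Then
\be\label{eta}
 |\{\theta\in[0,1]:\ \eta(\theta)<t\}|\le Ct .
\ee
We consider only phases for which $\eta(\theta)>0$ and $H_\theta$ has a basis of exponentially decaying eigenfunctions. These have full measure by \cite{ayz,jl}. Let $H_\theta u=Eu$ with $u$ real and normalized, and put $u_\pm(n)=u(\pm n)$.

We compare $u_\pm$ with the sequences given by $w_\pm(n)=0$ for $n<0$ and
\[
 w_\pm(n)=\prod_{j=1}^n\frac1{2\lambda\big(\cos2\pi\theta-\cos2\pi(\pm\theta+j\alpha)\big)},\qquad n\ge0.
\]
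Thus $|w_\pm(n)|=\lambda^{-n}P_n^{-1}\prod_{j=1}^n[2\theta\pm j\alpha]^{-1}$. By Lemma~\ref{lem:basic},
\be\label{w}
 |w_\pm(n)|\le\frac{C\E^{-\ell n}}{\min_{1\le j\le n}d_{\pm j}},\qquad
 \frac{|w_\pm(n)|}{[2\theta]}\le\frac{C\E^{-\ell n}}{\min_{0\le j\le n}d_{\pm j}},
\ee
where an empty minimum is $1$. For $a\ge0$ the same lemma gives
\be\label{wratio}
 \frac{|w_\pm(a+n)|}{|w_\pm(a)|}\le\frac{C\E^{-\ell n}}{\min_{1\le j\le n}\|(a+j)\alpha\|\ \min_{1\le j\le n}d_{\pm(a+j)}}.
\ee
In particular $|w_\pm(n)|\le C\eta^{-1}\E^{-(\ell-\eps)n}$.

Let $F$ and $G$ be the matrices with columns $F_+,F_-$ and $G_+,G_-$, where
\[
 F_\pm(z)=\sum_nu_\pm(n)z^n\begin{pmatrix}1\\e(\mp\theta-n\alpha)\end{pmatrix},\qquad
 G_\pm(z)=\sum_nw_\pm(n)z^n\begin{pmatrix}1\\e(\mp\theta-n\alpha)\end{pmatrix}.
\]
Then $F$ is holomorphic near $|z|=1$ and $G$ is holomorphic near $|z|\le1$. Set $\Omega=\diag(e(\theta),e(-\theta))$ and
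\[
 A(z)=\begin{pmatrix}(E-z-z^{-1})/\lambda&-1\\1&0\end{pmatrix},\qquad
 A_0(z)=\begin{pmatrix}2\cos2\pi\theta-z/\lambda&-1\\1&0\end{pmatrix}.
\]
The recursions satisfied by $u_\pm$ and $w_\pm$ say that
\be\label{dual}
 A(z)F(z)=F(\omega z)\Omega,\qquad A_0(z)G(z)=G(\omega z)\Omega .
\ee
The first equation is Aubry duality. The determinants of $F$ and $G$ are rotation invariant, hence equal to their constant terms:
\be\label{det}
 \det G=2\I\sin2\pi\theta,\qquad\det F=2\I\cJ,\qquad\cJ=\sum_nu(n)^2\sin2\pi(\theta+n\alpha).
\ee

\begin{theorem}\label{thm:nf}
There is a matrix function $B(z)=\sum_{n\ge0}B_nz^{-n}$, holomorphic near $1\le|z|\le\infty$, such that $\det B=1$, $B_0$ is diagonal and unitary, and
\be\label{conj}
 A(z)B(z)=B(\omega z)A_0(z).
\ee
The two rows of each $B_n$ have the same Euclidean norm. There are constants $\kappa_\pm$ with
\be\label{kappa}
 BG_\pm=\kappa_\pm F_\pm,\qquad\kappa_+\kappa_-\cJ=\sin2\pi\theta .
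\ee
\end{theorem}

\begin{proof}
A standard argument shows that $\det F\ne0$. The zero sets of $F_\pm$ on the circle are closed and rotation invariant, hence empty. If $\det F=0$, then $F_+=hF_-$ with $h$ continuous and $h(\omega z)=e(-2\theta)h(z)$. This forces $d_j=0$ for some $j$, which is excluded.

We now use Birkhoff's factorization theorem \cite{bi}. It states that an invertible holomorphic matrix function near the unit circle is a product $M_-\diag(z^{r_1},z^{r_2})M_+$ with integers $r_1\ge r_2$. Here $M_+$ is holomorphic and invertible near $|z|\le1$, and $M_-$ is holomorphic and invertible near $1\le|z|\le\infty$. Apply this to $F$. As $\det F$ is constant, $r_1=-r_2=r\ge0$, and $\det M_\pm$ are constant by Liouville's theorem. Let
\[
 A_-(z)=M_-(\omega z)^{-1}A(z)M_-(z),\qquad A_+(z)=M_+(\omega z)\,\Omega\,M_+(z)^{-1}.
\]
By \eqref{dual},
\[
 A_-(z)=\diag\big((\omega z)^r,(\omega z)^{-r}\big)A_+(z)\diag(z^{-r},z^r).
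\]
Moreover $\det A_-=1$, and at infinity $A_-=O(|z|)$ and $\tr A_-\sim-z/\lambda$.

The diagonal entries and the upper right entry of $A_-$ are entire, so they are polynomials of degree at most one. If $r\ge1$, the upper right entry has a double zero at $0$ and so vanishes. The diagonal entries then have product $1$ and are constant. This contradicts the growth of the trace.

Thus $r=0$, and we may assume $M_-(\infty)=I$. Now $A_-=A_+$ is a polynomial of degree one with leading coefficient $\diag(-1/\lambda,0)$. Since $\det A_-=1$, its lower right entry is $0$ and its off-diagonal entries have product $-1$. Also $\tr A_-(0)=\tr\Omega$. So a constant diagonal matrix conjugates $A_-$ to $A_0$. We obtain a solution $B$ of \eqref{conj} with $\det B=1$ and $B_0$ diagonal.

For any continuous solution of \eqref{conj} on the circle, $K=F^{-1}BG$ satisfies $K(\omega z)=\Omega K(z)\Omega^{-1}$. Since all $d_j$ are positive, $K$ is constant and diagonal. With \eqref{det} this gives \eqref{kappa}.

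Let $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Both $A$ and $A_0$ have real coefficients, and conjugation by $\Sigma$ inverts them. Therefore
\[
 B^\sharp(z)=\sum_{n\ge0}\Sigma\,\overline{B_n}\,\Sigma\,\omega^nz^{-n}
\]
also solves \eqref{conj}. By the last paragraph $B^{-1}B^\sharp=GK'G^{-1}$ with $K'$ constant. The left side is holomorphic outside the circle and the right side inside, so this function is constant. It is diagonal and commutes with $A_0$, hence it is scalar. Its determinant is $1$, so $B^\sharp=\pm B$. This gives the claim about the rows. For $n=0$ it shows that $B_0$ is unitary.
\end{proof}

The next bound requires no lower bound on any individual $d_j$. It only requires that two of them are not too small simultaneously.

\begin{theorem}\label{thm:unif}
Suppose that $u$ is centered at $0$, that $\Gamma\ge1$, and that
\be\label{H}
 \max(d_i,d_j)\ge\Gamma^{-1}\E^{-\eps(|i|+|j|)}\quad\text{for all }i\ne j .
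\ee
Then $\|B_n\|\le C\Gamma^p\E^{\rho n}$ for all $n\ge0$.
\end{theorem}

Since $d_i+d_j\ge\|(i-j)\alpha\|$, for Diophantine $\alpha$ condition \eqref{H} holds at every phase with the same $\Gamma$.

\begin{proof}
Put $\cN(t)=\sup_n\|B_n\|\E^{-tn}$. For $t\ge0$ this is finite and at least $1$, and $\ln\cN$ is convex. We will prove
\be\label{two}
 \cN(t_0)\le C,\qquad\cN(\rho)\le C\Gamma^8\cN(2\rho),
\ee
with some $t_0>2\rho$ depending only on $\lambda$ and $b$. The first bound and convexity give $\cN(2\rho)\le C\cN(\rho)^{1-\rho/(t_0-\rho)}$. The second then gives $\cN(\rho)\le C\Gamma^p$, which is the claim.

\smallskip
\emph{Step 1: large $|z|$.} This is the usual local reduction of a $q$-difference equation; compare \cite{dv}. Let $f(z)$ be the upper left entry of $A$, and recall that $|E|\le2+2\lambda$. If $r_0=r_0(\lambda)$ is large, the contraction principle gives holomorphic solutions $m_1,m_2=O(1/z)$ on $|z|\ge r_0$, bounded by $\frac12$, of
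\[
 m_1(\omega z)=\frac1{f(z)-m_1(z)},\qquad m_2(z)=\frac1{f(z)-m_2(\omega z)}.
\]
The matrix $\left(\begin{smallmatrix}1&m_2\\m_1&1\end{smallmatrix}\right)$ conjugates $A$ to
\[
 \diag(f-m_1,m_2)=\diag\Big(-\frac z\lambda\E^{h_1},-\frac\lambda z\E^{h_2}\Big),
\]
where the $h_i$ are uniformly bounded and vanish at infinity. Since $[n\alpha]\ge c\E^{-bn}$, the equations $\psi_i(\omega z)-\psi_i(z)=h_i(z)$ have uniformly bounded solutions on $|z|\ge\E^{t_0}:=2\E^br_0$.

In this region we thus have $V$, bounded together with its inverse, with $V(\infty)=I$ and $A(z)V(z)=V(\omega z)\diag(-z/\lambda,-\lambda/z)$. The same construction gives $V_0$ for $A_0$. The diagonal entries of $V^{-1}BV_0$ are rotation invariant. Its other entries satisfy $y(\omega z)=(z/\lambda)^{\pm2}y(z)$ and are holomorphic at infinity, so they vanish. Hence $B=VB_0V_0^{-1}$, and Cauchy's estimate gives $\cN(t_0)\le C$.

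\smallskip
\emph{Step 2: removing the strongest resonance from $G$.} Write $\cN=\cN(2\rho)$ and fix $n\ge1$. Let $m$ minimize $d_j$ over $|j|\le\Lambda n$. Replacing $(\theta,u)$ by $(-\theta,u_-)$ does not affect $A$, $A_0$ or $B$, so we may assume $m\ge0$. Let $M$ be the least value of $|j|$ for which $d_j<d_m$. Then $M>\Lambda n$, and \eqref{H} gives
\be\label{dj}
 d_j\ge d_m\ge\Gamma^{-1}\E^{-2\eps M},\qquad d_j\ge\Gamma^{-1}\E^{-\eps(|j|+m)}\qquad(|j|<M,\ j\ne m).
\ee
Put $\mu=w_+(m)$ if $\Lambda m\le M$, and $\mu=0$ otherwise. Let $\hat G_\pm$ consist of the terms of $G_\pm$ of degree less than $M$. Define the matrix polynomial
\[
 Z(z)=\sum_jZ_jz^j=\Big(\frac{\hat G_+-\mu z^m\hat G_-}{2\I\sin2\pi\theta},\ \hat G_-\Big).
\]
By \eqref{det}, $\det Z-1$ is divisible by $z^M$. We claim that
\be\label{Z}
 \|Z_j\|\le\Gamma_1\E^{-\ell j/2},\qquad\Gamma_1=C\Gamma^4\E^{2\eps\Lambda^2n}.
\ee

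For the second column this follows from \eqref{w} and \eqref{dj}. The same is true for the first column if $j<m$, or if $\mu=0$, in which case $M<\Lambda^2n$. So let $\mu\ne0$ and $j\ge m$, and put $\xi=\frac12\Gamma^{-1}\E^{-3\eps j}$. Each of the two terms in the first column of $Z_j$ is at most $C\Gamma\E^{-(\ell-\eps)j}/d_m$. This suffices if $d_m\ge\xi$.

Suppose $d_m<\xi$. Then $j<M$. By \eqref{H} we have $d_i\ge2\xi$ for $|i|\le2j$, $i\ne m$. Hence $\|i\alpha\|\ge d_{m+i}-d_m\ge\xi$ for $1\le i\le j$. The first column of $Z_j$ is
\[
 \frac{w_+(m)}{2\I\sin2\pi\theta}\left(\prod_{i=1}^{j-m}\frac1{x_i}\begin{pmatrix}1\\e(-\theta-j\alpha)\end{pmatrix}
 -\prod_{i=1}^{j-m}\frac1{y_i}\begin{pmatrix}1\\e(\theta-(j-m)\alpha)\end{pmatrix}\right),
\]
where
\[
 x_i=2\lambda\big(\cos2\pi\theta-\cos2\pi(\theta+(m+i)\alpha)\big),\quad
 y_i=2\lambda\big(\cos2\pi\theta-\cos2\pi(-\theta+i\alpha)\big).
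\]
The two vectors differ by $O(d_m)$, and $x_i-y_i=O(d_m)$. Replace the factors one at a time. In each of the resulting terms the denominator consists of at most four runs of consecutive sines, so by \eqref{block} the term is at most $Cd_m\xi^{-4}\E^{-\ell(j-m)}$. The factor in front is at most $C\E^{-\ell m}/d_m$. Thus $d_m$ cancels, and the column is at most $C(j+1)\Gamma^4\E^{-(\ell-12\eps)j}$. This proves \eqref{Z}.

It follows that the coefficient of $z^i$ in $BZ$ satisfies
\be\label{triv}
 \|(BZ)_i\|\le C\cN\Gamma_1\E^{-2\rho i},\qquad i\in\Z .
\ee
The next two steps improve this for negative $i$.

\smallskip
\emph{Step 3: comparison with $u$.} Let $v_\pm(i)$ be the first component of the coefficient of $z^i$ in $W_\pm=B\hat G_\pm$. It vanishes for $i\ge M$. By \eqref{conj} and the recursion for $w_\pm$,
\[
 A(z)W_\pm(z)-e(\pm\theta)W_\pm(\omega z)=-\lambda^{-1}w_\pm(M-1)z^MB(\omega z)\begin{pmatrix}1\\0\end{pmatrix}.
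\]
For $i\ge-M$ the coefficient of $z^i$ on the right is $O(\zeta)$, where $\zeta=\Gamma\cN\E^{-\ell M/2}$. Eliminating the second component gives
\[
 \big((H_{\pm\theta}-E)v_\pm\big)(i)=O(\zeta),\qquad i\ge-M.
\]
The Wronskian $u_\pm(i)v_\pm(i+1)-u_\pm(i+1)v_\pm(i)$ vanishes at $i=M$. Since $u$ is centered at $0$, it is $O(M^2\zeta|u(0)|)$ at $i=0$. So $v_\pm-v_\pm(0)u_\pm/u(0)$ vanishes at $0$ and is $O(M^2\zeta)$ at $1$. By the difference equation it is $O(M^2\zeta(4\lambda+4)^{|i|})$ for $|i|\le M$. The choice of $\Lambda$ gives
\be\label{vu}
 v_\pm(i)=\frac{v_\pm(0)}{u(0)}u_\pm(i)+O\big(\Gamma\cN\E^{-\ell M/4}\big),\qquad|i|\le3M/\Lambda .
\ee

\smallskip
\emph{Step 4: reflection.} The first row of $(BZ)_i$ is $(y(i),v_-(i))$, where
\[
 y(i)=\frac{v_+(i)-\mu v_-(i-m)}{2\I\sin2\pi\theta}.
\]
We claim that
\be\label{row}
 |y(i)|+|v_-(i)|\le Cn\cN\Gamma_1,\qquad-2n\le i\le0 .
\ee
Note that $(1+|\mu|)/[2\theta]\le C\Gamma\E^{2\eps M}$. For $v_-$, and for $y$ when $\mu=0$, the claim follows from \eqref{vu}, the centering of $u$, and \eqref{triv} at $i=0$.

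If $\mu\ne0$, then $m+2n\le3M/\Lambda$. So for $-2n\le i\le m+2n$,
\[
 y(i)=\tilde y(i)+O(\Gamma^2\cN),\qquad\tilde y(i)=c_1u(i)+c_2u(m-i).
\]
The coefficients $c_1,c_2$ may be very large. We avoid estimating them by using the reflection $i\mapsto m-i$, the symmetry behind the palindromic argument of \cite{js}. By \eqref{triv}, $|\tilde y(i)|\le C\cN\Gamma_1$ for $0\le i\le m+2n$.

Suppose $c_2=\tau c_1$ with $|\tau|\le1$. Then
\[
 \tilde y(i)-\tau\tilde y(m-i)=c_1(1-\tau^2)u(i).
\]
The left side is $O(\cN\Gamma_1)$ at $i=0$. As $u$ is centered at $0$, it is $O((1+|i|)\cN\Gamma_1)$ for all $i$. For $-2n\le i\le0$ the point $m-i$ lies in $[0,m+2n]$, and \eqref{row} follows. If instead $c_1=\tau c_2$ with $|\tau|\le1$, then
\[
 \tilde y(i)-\tau\tilde y(m-i)=c_2(1-\tau^2)u(m-i).
\]
We evaluate at $i=m$ and conclude in the same way, using $m\le\Lambda n$.

\smallskip
\emph{Step 5: conclusion.} Take the first row of the coefficient of $z^{-n}$ in
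\[
 B=(BZ)\adj Z-B(\det Z-1).
\]
The first term gives $\sum_j(BZ)_{-n-j}\adj Z_j$. We use \eqref{row} for $j\le n$ and \eqref{triv} for $j>n$. The second term involves only $B_{n+j}$ with $j\ge M>n$. Since the rows of $B_n$ have equal norms,
\[
 \|B_n\|\le C\cN\Gamma_1^2\Big(n+\sum_{j>n}(j+1)\E^{(4\rho-\ell/2)j}\Big)\le Cn\Gamma^8\E^{\rho n/2}\cN .
\]
This is the second bound in \eqref{two}.
\end{proof}

\section{Overlap estimates}\label{sec:ov}

We keep the notation of Section~\ref{sec:nf}. Suppose that $\|B_n\|\le\cB\E^{\rho n}$ for all $n$, where $\cB\ge2$. The coefficients of $B^{-1}=\adj B$ obey the same bound. Comparing coefficients in \eqref{kappa} gives, for all $a\in\Z$,
\begin{align}
 |\kappa_\pm u_\pm(a)|&\le2\cB\sum_{j\ge0}\E^{\rho j}|w_\pm(a+j)|,\label{uw}\\
 |w_\pm(a)|&\le2\cB\sum_{j\ge0}\E^{\rho j}|\kappa_\pm u_\pm(a+j)|.\label{wu}
\end{align}
As $R_u(k)=\sum_a|u_+(a)u_-(k-a)|$, the first inequality yields, for $k\ge0$,
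\be\label{R}
 |\kappa_+\kappa_-|R_u(k)\le4\cB^2\sum_{j\ge k}(j-k+1)\E^{\rho(j-k)}\sum_{s=0}^j|w_+(s)w_-(j-s)| .
\ee
The terms on the right are explicit:
\be\label{ww}
 |w_+(s)w_-(j-s)|=[2\theta]\,\lambda^{-j}g_j(s)\prod_{l=s-j}^s[2\theta+l\alpha]^{-1}.
\ee

\begin{theorem}\label{thm:up}
Suppose \eqref{H} holds, with one $\Gamma$, on a measurable set $\Theta\subset[0,1]$. Then for every $k\ge0$
\[
 Q(k)\le2(1-|\Theta|)+C\Gamma^p\sum_{j\ge k}\E^{2\rho(j-k)}\lambda^{-j}T_j .
\]
\end{theorem}

\begin{proof}
Let $\theta\in\Theta$ and let $u$ be centered at $0$. By Theorem~\ref{thm:unif} we can take $\cB=C\Gamma^p$. From \eqref{R}, \eqref{ww}, \eqref{kappa} and \eqref{pf},
\be\label{R2}
 R_u(k)\le C\cB^2\sum_{j\ge k}\E^{2\rho(j-k)}\lambda^{-j}\sum_{s,t}g_j(s)g_j(t)\frac{|\cJ|}{d_{s-t}}.
\ee

We show that $\cJ$ cuts off the singularities. For $a\ge0$, \eqref{uw} gives $|\kappa_\pm u_\pm(a)|\le C\cB\eta^{-1}\E^{-\ell a/2}$. Also $|u_\pm(a)|\le|u_\pm(a)|^{1/6}$. Since $\rho<\ell/12$, inserting this in \eqref{wu} gives
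\[
 |w_\pm(a)|\le C\cB^{7/6}\eta^{-1/6}|\kappa_\pm|^{5/6},\qquad a\ge0.
\]
On the other hand $w_\pm(0)=1$, and $|w_\pm(a)|\ge c(4\lambda)^{-a}/d_{\pm a}$ for $a\ge1$. Recall that $\cJ=\sin(2\pi\theta)/(\kappa_+\kappa_-)$ and $|\cJ|\le|\cJ|^{5/6}\le1$. For every $m\in\Z$ we obtain
\[
 \frac{|\cJ|}{d_m}\le C\cB^3\Psi_m(\theta),\qquad\Psi_m=\frac1{d_m}\min\big(1,(4\lambda)^{|m|}\eta^{-1/3}d_m^{5/6}\big).
\]

Let $r=(4\lambda)^{-3|m|}$. The integral of $\Psi_m$ over $\{d_m\ge r\}$ is at most $C|m|$. By \eqref{eta}, $\eta^{-1/3}$ is square integrable. So by Cauchy--Schwarz the integral over $\{d_m<r\}$ is at most $C(4\lambda)^{|m|}r^{1/3}=C$. Hence $\int_0^1\Psi_m\,d\theta\le C(1+|m|)$. Insert this in \eqref{R2} and apply Theorem~\ref{thm:red}, with $f_+=1$ off $\Theta$.
\end{proof}

For the lower bound we must rule out that $u(n)$ is small whenever $u(n+k)$ is not. Put $U(n)=|u(n)|+|u(n+1)|$, so that $U(n\pm1)\le(4\lambda+4)U(n)$.

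\begin{lemma}\label{lem:U}
For all $k$ we have $R_u(k)\ge c\sum_nU(n)U(n+k)$.
\end{lemma}

\begin{proof}
Let $\psi$ and $\psi'$ be nonzero solutions of the eigenvalue equation at energy $E$, with arbitrary phases. Suppose $\psi(l)\psi'(l)=0$ for $0\le l\le6$. Neither solution has two consecutive zeros, so one of them vanishes at $0,2,4,6$. Its potential then equals $E$ at $1,3,5$. This is impossible, because the cosine takes no value at three distinct points of the circle.

By compactness in the phases, the energy and the normalized initial data,
\[
 \sum_{l=0}^6|\psi(l)\psi'(l)|\ge c\,(|\psi(0)|+|\psi(1)|)(|\psi'(0)|+|\psi'(1)|).
\]
Apply this to $u(n+\cdot)$ and $u(n+k+\cdot)$, and sum over $n$.
\end{proof}

\begin{theorem}\label{thm:low}
Suppose $\|B_n\|\le\cB\E^{\rho n}$ for all $n$, where $\cB\ge2$. Call $a\ge0$ stable for $w_\pm$ if
\[
 |w_\pm(a+j)|\le\cB\E^{-\ell j/2}|w_\pm(a)|\quad\text{for all }j\ge0.
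\]
If $0$ is stable for both $w_+$ and $w_-$, then
\[
 R_u(k)\ge c\,\cB^{-p}\sum_s|w_+(s)w_-(k-s)|,
\]
where the sum is over those $s\in[0,k]$ with $s$ stable for $w_+$ and $k-s$ stable for $w_-$.
\end{theorem}

\begin{proof}
Since $R_u(0)=1$, \eqref{R} gives $|\kappa_+\kappa_-|\le C\cB^4$. Let $a$ be stable for $w_\pm$. By \eqref{uw},
\[
 |\kappa_\pm u_\pm(a+j)|\le C\cB^2\E^{-\ell j/2}|w_\pm(a)|,\qquad j\ge0 .
\]
So the terms with $j>p\ln\cB+C$ contribute at most $|w_\pm(a)|/2$ to the right side of \eqref{wu}. In the other terms use $|u_\pm(a+j)|\le(4\lambda+4)^jU(\pm a)$. We obtain $|w_\pm(a)|\le C\cB^p|\kappa_\pm|U(\pm a)$. Thus
\[
 U(s)U(s-k)\ge c\,\cB^{-p}|w_+(s)w_-(k-s)|
\]
for each $s$ in the sum, and Lemma~\ref{lem:U} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liou}]
Fix an integer $p_0\ge2\ln(4\lambda)/\eps$, and let $K=p_0k$ and $D=D(K)$. By Dirichlet's principle $D\ge K$.

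For the upper bound, let $\Theta$ be the set of phases with $d_j\ge\E^{-\eps|j|}$ for all $|j|>K/2$. Then $1-|\Theta|\le C\lambda^{-k}$, and \eqref{H} holds on $\Theta$ with $\Gamma=2D$.

Let $k\le j\le K$ and $0\le s\le j$, and put $s'=\min(s,k)$. Applying \eqref{block} to $P_s/P_{s'}$ and $P_{j-s}/P_{k-s'}$ gives $g_j(s)\le CD^2\E^{b(j-k)}g_k(s')$. Hence $T_j\le CD^7\E^{2b(j-k)}T_k$. For $j>K$ we use $T_j\le C(1+j)\E^{2bj}$. Theorem~\ref{thm:up} now gives
\[
 Q(k)\le C\lambda^{-k}+CD^p\big(\lambda^{-k}T_k+\E^{-\ell K/2}\big)\le CD^p\lambda^{-k}T_k .
\]

For the lower bound, let $r=1/(2D^2)$ and consider the phases with $d_0\le r$ and $\eta\ge c_0r$. By \eqref{eta} they have measure at least $r$ if $c_0$ is small. They satisfy \eqref{H} with $\Gamma=1/(c_0r)$, and $d_j\ge1/(2D)$ for $1\le|j|\le K$.

For these phases every $a\in[0,k]$ is stable for $w_\pm$, with $\cB=CD^p$. Indeed, for $a+j\le K$ we use \eqref{wratio}. For $a+j>K$ we use $|w_\pm(a+j)|\le C\eta^{-1}\E^{-(\ell-\eps)(a+j)}$ and $|w_\pm(a)|\ge(4\lambda)^{-k}\ge\E^{-\eps K}$.

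For $1\le|l|\le k$ we have $[2\theta+l\alpha]\le(1+1/D)[l\alpha]$. So \eqref{ww} gives $|w_+(s)w_-(k-s)|\ge c\lambda^{-k}g_k(s)^2$. Theorems~\ref{thm:unif}, \ref{thm:low} and \ref{thm:red} yield
\[
 Q(k)\ge cD^{-p}\lambda^{-k}\sum_sg_k(s)^2\ge cD^{-p}(k+1)^{-2}\lambda^{-k}T_k .
\]
Enlarging $p$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The bound \eqref{poly} follows from Theorem~\ref{thm:liou}. To prove \eqref{main}, take $b=\frac1{10}\ln\lambda$. Condition \eqref{H} holds at all phases with a fixed $\Gamma$. Apply Lemma~\ref{lem:reg} with the $\eps$ of \eqref{par}. Let $N$ be large and let $k\le N$ be nonexceptional. Constants may now depend on $\sigma$ through $\eta_0$, but not on $N$ or $k$.

Since $k$ is regular, \eqref{SP}, \eqref{block} and \eqref{vand} give
\[
 T_{k+j}\le C(1+j)\E^{(6b+2\eps)j}T_k .
\]
As $6b+2\eps+2\rho<\ln\lambda$, Theorem~\ref{thm:up} gives $Q(k)\le C\lambda^{-k}T_k$.

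For the lower bound let $r=1/(2D(3N)^2)$, so $r\ge N^{-C}$. For $L<|m|\le k$ put
\[
 \Theta_m=\{\theta:\ \E^{-\eps|m|}\le d_m\le r,\ \text{ and }d_j\ge\E^{-\eps|j|}\text{ for }|j|>2N\}.
\]
The last condition removes a set of measure at most $C\E^{-2\eps N}$. Since $L/\ln N\to\infty$,
\be\label{log}
 \int_{\Theta_m}\frac{d\theta}{d_m}\ge2\ln\big(r\E^{\eps|m|}\big)-C\ge\eps|m| .
\ee
For $\theta\in\Theta_m$ and $|j|\le2N$, $j\ne m$, we have
\be\label{near}
 d_j\ge\tfrac12\|(j-m)\alpha\|>r,\qquad[2\theta+j\alpha]\le(1+1/N)[(j-m)\alpha].
\ee
In particular the sets $\Theta_m$ are disjoint.

Let $(s,t)$ occur in the starred sum \eqref{reg}, let $m=s-t$, and let $\theta\in\Theta_m$. Regularity of $t-s$ and \eqref{near} give $\eta\ge\eta_0/2$. Regularity of $t$ and $k-t$ gives
\[
 \min\big(d_{s+j},d_{-(k-s+j)}\big)\ge\tfrac12\eta_0\E^{-2\eps j},\qquad j\ge1.
\]
Here we used \eqref{near} for indices of modulus at most $2N$, and the definition of $\Theta_m$ for the others. The integers $s$ and $k-s$ are regular too. By \eqref{w} and \eqref{wratio}, for a fixed $\cB$, both $0$ and $s$ are stable for $w_+$, and both $0$ and $k-s$ are stable for $w_-$. Finally, \eqref{ww} and \eqref{near} give
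\[
 |w_+(s)w_-(k-s)|\ge c\,\lambda^{-k}g_k(s)g_k(t)/d_m .
\]
By Theorems~\ref{thm:unif}, \ref{thm:low} and \ref{thm:red}, and then \eqref{log} and \eqref{reg},
\[
 Q(k)\ge c\,\lambda^{-k}\sideset{}{^*}\sum_{s,t}g_k(s)g_k(t)\int_{\Theta_{s-t}}\frac{d\theta}{d_{s-t}}\ge c\,\lambda^{-k}T_k .
\]
So for every large $N$, \eqref{main} fails for at most $\sigma N$ integers $k\le N$. This proves the theorem.

For the same $k$ we have $T_k\ge L/2$, which gives part (1) of the corollary. Part (2) follows from \eqref{poly} and Lemma~\ref{lem:max}. Since $\ln q_{n+1}=O(\ln q_n)$, part (2) shows that a polynomial bound is equivalent to $a_1+\dots+a_n=O(\ln q_n)$. Let $\bar a_n$ be the mean of $a_1,\dots,a_n$. Then $cn\le\ln q_n\le n\ln(1+\bar a_n)$ for $n\ge2$, so the condition says that $\bar a_n$ is bounded. For almost every $\alpha$, the ergodic theorem for the Gauss map gives $\bar a_n\to\infty$. This proves (3).
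\end{proof}

\begin{remark}\label{rem:sharp}
By Lemma~\ref{lem:U} and \eqref{transport}, the ratio $Q(k+1)/Q(k)$ is bounded above and below. Suppose $a_{n+1}$ exceeds all earlier partial quotients. Letting $x\to-s\alpha$ in \eqref{dist} shows that $g_{q_n-1}(s)$ is comparable to $1/q_n$. Hence $P_{q_n}$ is comparable to $1/a_{n+1}$, and
\[
 T_{q_n-1}\le Cq_n,\qquad T_{q_n}\ge c\,q_na_{n+1}^2.
\]
So \eqref{main} cannot hold for all $k$ if the partial quotients are unbounded. If $a_{n+1}\ge q_n^c$ infinitely often, a power of $D$ is needed in \eqref{liou} for the same reason.

Next let $\E^\beta<\lambda<\E^{2\beta}$. Fix $h$ and take $k=hq_n$, along a sequence with $\ln q_{n+1}/q_n\to\beta$. By Lemma~\ref{lem:dist}, $T_k\ge P_k^{-2}\ge\E^{(2\beta-o(1))k}$, while $D(pk)\le2q_{n+1}=\E^{(\beta/h+o(1))k}$. For any $p$ and large $h$, the lower bound in \eqref{liou} would contradict $Q(k)\le1$.
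\end{remark}

\end{document}
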